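\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,textwidth=155mm,textheight=235mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Om}{\Omega}
\title[A short proof of the sharp asymptotic inradius]{From a Gaussian maximum to $\pi/2$: a short proof of the sharp asymptotic inradius of polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Geng and Qiu recently showed that the least inradius $R_n$ of $\{|p|<1\}$, where $p$ is monic of degree $n$ with all zeros in the closed unit disk, satisfies $nR_n\to\pi/2$. We give a short direct proof, which also yields the error term $O(\sqrt{(\log n)/n})$. We maximize $|\log(p(z)/p(0))|$ against a Gaussian weight and apply the Borel--Carath\'eodory inequality around the maximum point. No limit function is constructed, and no moment of the zeros is estimated.
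\end{abstract}
\maketitle

\noindent\textbf{Prerequisites.}
The only tools from function theory are Cauchy's estimates, the Schwarz lemma, and the Borel--Carath\'eodory inequality~\eqref{eq:BC}. No earlier result on lemniscates is assumed.

\section{Introduction}
Write $B(b,r)$ for the open disk $\{z\in\C:|z-b|<r\}$, and $\Pn$ for the family of polynomials
\[
 p(z)=\prod_{j=1}^n(z-z_j),\qquad |z_1|,\dots,|z_n|\le1.
\]
The lemniscate of $p\in\Pn$, its inradius, and the extremal inradius in degree $n$ are
\[
 \Om_p=\{z:|p(z)|<1\},\qquad
 \rho(p)=\sup\{r:B(b,r)\subset\Om_p\text{ for some }b\},\qquad
 R_n=\inf_{p\in\Pn}\rho(p).
\]

\emph{Historical context and attribution.}
The question of how fast $R_n$ decays goes back to Erd\H{o}s, Herzog, and Piranian~\cite[Problem~3]{EHP}, whose example $z^n-1$ limits the coefficient of $1/n$ to $\pi/2$. Pommerenke~\cite{Pom} proved a lower bound of order $n^{-2}$. Krishnapur, Lundberg, and Ramachandran~\cite{KLR} reached the order $1/(n\sqrt{\log n})$, relating the sign of $\log|p|$ to its growth. The bound $(\log2)/n$ came out of the online discussion of Erd\H{o}s Problem~1039, with contributions by Price, Sothanaphan, Bloom, and Kitamura; see the account in~\cite[Section~1]{GQ}.

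The limit $nR_n\to\pi/2$ is the theorem of Geng and Qiu~\cite{GQ}, and theirs is the only earlier proof known to us. Three ingredients below come from it: the variance argument of Lemma~\ref{lem:variance}, the analytic logarithm of $p/p(0)$, and the idea of finding the disk in a strip where an exponential has negative real part. They reach that exponential through an iterated Harnack inequality, decay of reciprocal moments, an entire limit with a reflection identity, three-lines convexity, and a second limit. Our contribution is to replace this chain by the choice of one point.

The principle behind the choice is classical. Wiman--Valiron theory~\cite{Hayman} approximates a function by a monomial near a point of maximum modulus, and rescaling at a weighted maximum is the device of Zalcman's lemma~\cite{Zalcman}. The identity~\eqref{eq:square} for the Gaussian weight is the one underlying translations in the Fock space~\cite{Zhu}.

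We prove the theorem of Geng and Qiu in the following quantitative form.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\begin{equation}\label{eq:main}
 \frac\pi2-5\sqrt{\frac{\log n}{n}}\le nR_n\le2^{1/n}\,\frac\pi2.
\end{equation}
Hence $nR_n\to\pi/2$. In particular, given $\varepsilon>0$, every $p\in\Pn$ satisfies $\rho(p)\ge(\pi/2-\varepsilon)/n$ once $n$ exceeds a threshold depending only on $\varepsilon$, and this fails if $\pi/2$ is replaced by a larger number.
\end{theorem}

All degree thresholds and implied constants below are absolute; they do not depend on $p$. We make no attempt to optimize them.

If the inradius is small, then $G=\log(p/p(0))$ is holomorphic on almost all of the unit disk, and $|p|<1$ wherever $\Re G<0$. The maximum of $|G|$ on $|z|=s$ lies between $s^n/2$ and $n\log n$ (Section~\ref{sec:log}). For $N$ slightly larger than $n$, these crude bounds force $|G(z)|e^{-N|z|^2/2}$ to attain its maximum at an interior point $a$ (Section~\ref{sec:gauss}).

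Unless $a$ is close to the origin, $G$ is then approximately a multiple of $e^{N\bar az}$ near $a$. The real part of this multiple is negative on strips of half-width $\pi/(2N|a|)\ge\pi/(2N)$. If $a$ is close to the origin, the natural length scale $1/(N|a|)$ is so large that a rough estimate suffices. Section~\ref{sec:disks} treats both situations, and Section~\ref{sec:conclusion} concludes.

\section{Small inradius and the analytic logarithm}\label{sec:log}
We begin by keeping the zeros near the unit circle. The argument is that of~\cite[Lemma~3.1]{GQ}.

\begin{lemma}[Location of the zeros]\label{lem:variance}
Every zero of $p\in\Pn$ satisfies $1-|z_j|\le n\rho(p)^2$.
\end{lemma}
\begin{proof}
Let $\mu=\frac1n\sum_kz_k$ and $V=\frac1n\sum_k(1-|z_k|^2)$. By the arithmetic--geometric mean inequality,
\[
 |p(z)|^{2/n}\le\frac1n\sum_k|z-z_k|^2=|z-\mu|^2+1-V-|\mu|^2.
\]
So $|p(z)|<1$ when $|z-\mu|^2<V$. Therefore $\rho(p)^2\ge V\ge(1-|z_j|)/n$.
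\end{proof}

For the rest of this section and the next, $n$ is large and
\begin{equation}\label{eq:small}
 p\in\Pn,\qquad \rho(p)\le\frac{\pi}{2n}.
\end{equation}
Lemma~\ref{lem:variance} gives $|z_j|\ge1-3/n$. Hence $|z/z_j|\le1-1/n$ on the disk $|z|\le r_0:=1-4/n$, and
\[
 G(z)=\sum_{j=1}^n\log(1-z/z_j)
\]
is holomorphic near this disk, each logarithm being given by its power series. We have $G(0)=0$ and $p=p(0)e^G$, with $0<|p(0)|\le1$. Consequently,
\begin{equation}\label{eq:sign}
 |z|\le r_0\ \text{ and }\ \Re G(z)<0\quad\Longrightarrow\quad z\in\Om_p.
\end{equation}

\begin{lemma}[Two growth bounds]\label{lem:growth}
For $0<s\le r_0$, the quantity $M(s)=\max_{|z|=s}|G(z)|$ satisfies
\[
 \tfrac12s^n\le M(s)\le n\log n.
\]
\end{lemma}
\begin{proof}
The upper bound follows from $|\log(1-u)|\le-\log(1-|u|)\le\log n$ for $|u|\le1-1/n$. For the lower bound, the coefficient of $z^n$ in $e^G-1=p/p(0)-1$ has modulus $1/|p(0)|\ge1$. Cauchy's estimate gives
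\[
 s^n\le\max_{|z|=s}|e^{G(z)}-1|\le e^{M(s)}-1,
\]
so $M(s)\ge\log(1+s^n)\ge s^n/2$.
\end{proof}

\section{One rescaling at a Gaussian maximum}\label{sec:gauss}
Set
\[
 \lambda=1+3\sqrt{\frac{\log n}{n}},\qquad N=\lambda n,
\]
and let $a$ be a point at which $|G(z)|e^{-N|z|^2/2}$ attains its maximum over $|z|\le r_0$. Lemma~\ref{lem:growth} shows that $G(a)\ne0$.

\begin{lemma}[The maximum is interior]\label{lem:interior}
We have $N^{-1/2}\le|a|\le1-(\log n)/n$.
\end{lemma}
\begin{proof}
Let $s=N^{-1/2}$. The Schwarz lemma gives $|G(z)|\le M(s)|z|/s$ for $|z|\le s$, and $te^{-Nt^2/2}$ is strictly increasing on $[0,s]$. Thus the weighted modulus at any point of $B(0,s)$ is less than $M(s)e^{-Ns^2/2}$, and so $|a|\ge s$.

Next compare $a$ with the circle of radius $\lambda^{-1/2}$, which is less than $r_0$ for large $n$. The two bounds of Lemma~\ref{lem:growth} give
\[
 \tfrac12\lambda^{-n/2}e^{-n/2}\le|G(a)|e^{-N|a|^2/2}\le(n\log n)\,e^{-\lambda n|a|^2/2}.
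\]
Take logarithms and use $\lambda-1-\log\lambda\sim(\lambda-1)^2/2$ to obtain
\[
 \lambda(1-|a|^2)\ge\lambda-1-\log\lambda-\frac2n\log(2n\log n)
 =\Bigl(\frac92-2+o(1)\Bigr)\frac{\log n}{n}.
\]
Since $\lambda\to1$ and $1-|a|^2\le2(1-|a|)$, the upper bound on $|a|$ follows.
\end{proof}

\begin{proposition}[The rescaled logarithm]\label{prop:rescale}
Put
\[
 H(w)=\frac1{|G(a)|}\,G\Bigl(a+\frac{w}{N\bar a}\Bigr),\qquad \sigma=\frac1{N|a|^2}.
\]
Then $0<\sigma\le1$, the point $a+w/(N\bar a)$ lies in $B(0,r_0)$ for $|w|\le10$, and
\begin{equation}\label{eq:majorant}
 |H(0)|=1,\qquad |H(w)|\le\exp\bigl(\Re w+\tfrac12\sigma|w|^2\bigr)\quad(|w|\le10).
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:interior} gives $\sigma\le1$. At the endpoints of the interval in that lemma, the convex function $t\mapsto t+10/(Nt)$ takes the values $11/\sqrt N$ and $1-(\log n)/n+O(1/n)$. Both are less than $r_0$ for large $n$. Hence $z=a+w/(N\bar a)$ lies in $B(0,r_0)$ for $|w|\le10$. By the choice of $a$, we have $|H(w)|\le e^{N(|z|^2-|a|^2)/2}$, and
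\begin{equation}\label{eq:square}
 \tfrac12N\bigl(|z|^2-|a|^2\bigr)=\Re w+\tfrac12\sigma|w|^2.
\end{equation}
This proves~\eqref{eq:majorant}.
\end{proof}

\section{Exponential approximation and negative disks}\label{sec:disks}
This section concerns any function satisfying~\eqref{eq:majorant}. We use the Borel--Carath\'eodory inequality~\cite[\S5.5]{Titchmarsh}: if $f$ is holomorphic near $\overline B(0,r)$ and $f(0)=0$, then
\begin{equation}\label{eq:BC}
 |f(w)|\le\frac{2|w|}{r-|w|}\max_{|\zeta|=r}\Re f(\zeta)\qquad(|w|<r).
\end{equation}

\begin{lemma}[Negative disks]\label{lem:disks}
There are absolute constants $c,C>0$ with the following property. If $0<\sigma\le1$, and $H$ is holomorphic near $\overline B(0,10)$ and satisfies~\eqref{eq:majorant}, then $\Re H<0$ on some open disk in $B(0,10)$ of radius $\max\{c,\ \pi/2-C\sigma\}$.
\end{lemma}
\begin{proof}
\emph{A disk of fixed radius.}
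By~\eqref{eq:majorant}, $|H(-1)|\le e^{-1/2}$. Apply~\eqref{eq:BC} to $H(0)-H$, with $r=9$ and $w=-1$:
\[
 \frac38<1-e^{-1/2}\le|H(0)-H(-1)|\le\frac14\max_{|\zeta|=9}\bigl(1-\Re H(\zeta)\bigr).
\]
Thus $\Re H(\zeta)<-1/2$ at some point with $|\zeta|=9$. Since $|H|\le e^{60}$ on $\overline B(0,10)$, Cauchy's estimate gives $|H'|\le2e^{60}$ on $\overline B(0,19/2)$. Hence $\Re H<0$ on $B(\zeta,c)$, where $c=e^{-60}/4$.

\emph{A disk of radius close to $\pi/2$.}
Write $H(w)=H(0)e^w(1+f(w))$. Then $f(0)=0$, and~\eqref{eq:majorant} gives $\Re f\le e^{50\sigma}-1\le e^{50}\sigma$ on $\overline B(0,10)$. By~\eqref{eq:BC} with $r=10$,
\[
 |f(w)|\le2e^{50}\sigma\qquad(|w|\le5).
\]
Choose $\tau\in[-\pi,\pi]$ with $H(0)e^{i\tau}=-1$. If $|u|<\pi/2$, then $|i\tau+u|<5$ and $\cos(\Im u)\ge1-2|u|/\pi$. Therefore
\[
 \Re H(i\tau+u)=-\Re\bigl[e^u\bigl(1+f(i\tau+u)\bigr)\bigr]
 \le-e^{\Re u}\Bigl(1-\frac{2|u|}\pi-2e^{50}\sigma\Bigr).
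\]
The right-hand side is negative for $|u|<\pi/2-C\sigma$, where $C=\pi e^{50}$.
\end{proof}

\section{The sharp constant and the error term}\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bound.}
Let $n$ be large and $p\in\Pn$. We may assume~\eqref{eq:small}, since otherwise $n\rho(p)>\pi/2$. Apply Lemma~\ref{lem:disks} to the function $H$ of Proposition~\ref{prop:rescale}. By~\eqref{eq:sign}, the similarity $w\mapsto a+w/(N\bar a)$ carries the resulting disk into $\Om_p$. Hence
\[
 N\rho(p)\ge\frac{\max\{c,\ \pi/2-C\sigma\}}{|a|}.
\]
If $|a|\le2c/\pi$, the right-hand side is at least $\pi/2$. Otherwise $\sigma=1/(N|a|^2)=O(1/n)$, and the right-hand side is at least $\pi/2-O(1/n)$, because $|a|<1$. In both cases,
\[
 n\rho(p)\ge\frac{\pi}{2\lambda}-O\Bigl(\frac1n\Bigr)
 \ge\frac\pi2-\frac{3\pi}2\sqrt{\frac{\log n}{n}}-O\Bigl(\frac1n\Bigr),
\]
uniformly in $p$. As $3\pi/2<5$, the lower bound in~\eqref{eq:main} follows.

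\emph{The upper bound.}
Take $p(z)=z^n-1$, as in~\cite{EHP}, and let $B(b,r)\subset\Om_p$. From $|b^n-1|<1$ we get $|b|<2^{1/n}$. Choose a real $\theta$ with $|\theta|\le\pi/(2n)$ such that $(be^{i\theta})^n$ is purely imaginary. Then $|p(be^{i\theta})|\ge1$, so $be^{i\theta}\notin B(b,r)$, and
\[
 r\le|be^{i\theta}-b|\le2^{1/n}\frac{\pi}{2n}.
\]
Thus $nR_n\le n\rho(z^n-1)\le2^{1/n}\pi/2$. This proves~\eqref{eq:main}, and the remaining assertions follow by letting $n\to\infty$.
\end{proof}

The small-inradius assumption served only to make $G$ holomorphic on $|z|\le r_0$. We never needed $G$ to be small, since~\eqref{eq:sign} depends only on the sign of its real part. The degree bounds the frequency of the exponential through the elementary inequality $M(s)\ge s^n/2$, which does the work assigned to the reflection identity in~\cite{GQ}.

\section*{Declarations}
\noindent\textit{Verification scope.}
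The proof above has not been formalized; the Lean~4 development accompanying~\cite{GQ} concerns the argument given there. That paper also proves results not recovered here, including exponential radial stability of the zeros and the exact radius $2^{1/n}-1$ for disks centered at a zero.

\end{document}
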